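\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\bR}{{\mathbb{R}}}
\newcommand{\E}{{\mathcal{E}}}
\newcommand{\M}{{\mathcal{M}}}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rk}[thm]{Remark}

\begin{document}

\title{Ricard's inequality by expanding a square}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We deduce Ricard's inequality on the positive cone of a noncommutative
$L_p$-space, for all $p\geq 2$ at once, from Weyl's monotonicity principle.
The argument extends from powers to arbitrary convex functions vanishing at $0$.
\end{abstract}
\maketitle

\section{Introduction}

A convex function $f:\bR_+\to\bR$ with $f(0)=0$ is superadditive, so that
any two numbers $a,b\geq0$ satisfy
$$|a-b|\,f(|a-b|)\leq (a-b)\big(f(a)-f(b)\big).$$
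Motivated by contractivity results of Mokhtar-Kharroubi \cite{Must}, Ricard
\cite{R1} showed that for $f(s)=s^{p-1}$, $p\geq2$, this remains true under a
trace when $a$ and $b$ are positive operators.

His proof consists of two different arguments. For $p\leq3$, he writes $f$ as an
integral of resolvents, settles the case $a\geq b$, and then splits the general
case into four terms using a common majorant of $a$ and $b$. For $p\geq3$, he
combines an inductive identity, another resolvent estimate and Jensen's
inequality for a conditional expectation. The first argument was extended to
operator convex functions by Dinh, Ho, Le and Vo \cite{DHLV} and developed in
\cite{R2,DLH}. It does not reach $p>3$, where some of the four terms can be
negative \cite{DLH}. For matrices, one can also reduce the inequality to the
scalar one through Hein\"avaara's tracial joint spectral measures \cite{H}.
Their existence is however a much deeper fact, which implies the BMV conjecture.

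The proof below treats all exponents together and uses no resolvents, operator
convexity or conditional expectations. We work with the functions
$f(s)=(s-t)_+$. The reduction to them is a classical device, used for instance
by Bourin \cite{Bou} to prove Rotfel'd's trace inequality. Our contribution is
the observation that, for these functions, it is enough to expand the trace of
the square of $\max(a,t)-b$ and to bound it from below by Weyl's monotonicity
principle. The same computation removes the assumption of operator convexity
from \cite{DHLV} and improves Ricard's estimate for conditional expectations.

Background on noncommutative $L_p$-spaces can be found in \cite{PX}.

\section{Results}

Throughout, $\M$ is a von Neumann algebra with a normal semifinite faithful trace
$\tau$. The positive and negative parts of a real number or of a selfadjoint
operator $x$ are denoted by $x_+$ and $x_-$, and $x_\pm^2$ means $(x_\pm)^2$.

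We use Weyl's monotonicity principle (see \cite[Corollary III.2.3]{Bha} for
matrices) in the following form. If $\tau(1)<\infty$, $x,y\in\M$ are selfadjoint
and $g:\bR\to\bR_+$ is continuous and nondecreasing, then
\begin{equation}\label{weyl}
x\leq y\quad\Longrightarrow\quad \tau\big(g(x)\big)\leq\tau\big(g(y)\big).
\end{equation}
Here is the standard proof. The spectral projections $e=1_{(s,\infty)}(x)$ and
$q=1_{(s,\infty)}(y)$ satisfy $e\wedge(1-q)=0$, since a unit vector $\xi$ in the
ranges of both $e$ and $1-q$ would give
$s<\langle x\xi,\xi\rangle\leq\langle y\xi,\xi\rangle\leq s$. Hence
$\tau(e)\leq\tau(q)$, and \eqref{weyl} follows from
$g=\int_0^\infty 1_{\{g>r\}}\,{\rm d}r$. Passing to $-y\leq -x$ gives the
opposite inequality for nonincreasing $g$.

\begin{thm}[Ricard]\label{th}
For $2\leq p<\infty$ and $a,b\in L_p(\M)^+$,
$$\tau\big(|a-b|^p\big)\leq\tau\big((a-b)(a^{p-1}-b^{p-1})\big).$$
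\end{thm}

\begin{proof}
For $p=2$ the two sides are equal, so let $p>2$. Suppose first that
$\tau(1)<\infty$ and $a,b\in\M^+$. Fix $t>0$ and put
$$\delta=a-b,\qquad a_t=(a-t)_+,\qquad b_t=(b-t)_+,\qquad c=a_t+t-b.$$
The inequalities $a_t\geq a-t$, $a_t\geq0$ and $a_t\leq a$ say that
$$c\geq\delta,\qquad c\geq t-b,\qquad c\leq\delta+t.$$
Now write, for $s\in\bR$,
$$s^2=(s_+^2-t^2)_+\;+\;\min(s_+,t)^2\;+\;s_-^2.$$
The first two summands are nondecreasing and the third is nonincreasing. We apply
\eqref{weyl} to each of them, using the three bounds on $c$ in the same order.
Since $(t-b)_+\leq t$ and $(\delta+t)_-=(\delta_--t)_+$, this gives
$$\tau(c^2)\geq\tau\big((\delta_+^2-t^2)_+ +(t-b)_+^2+(\delta_--t)_+^2\big).$$
On the other hand, $a_t(a-t)=a_t^2$, so that $a_t(t-b)=a_t\delta-a_t^2$ and
$$\tau(c^2)=\tau\big(a_t^2+2a_t(t-b)+(t-b)^2\big)
=\tau\big(2a_t\delta-a_t^2+b_t^2+(t-b)_+^2\big).$$
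Comparing the last two displays, we get
\begin{equation}\label{half}
\tau\big(2a_t\delta-a_t^2+b_t^2\big)\geq
\tau\big((\delta_+^2-t^2)_+ +(\delta_--t)_+^2\big).
\end{equation}
Add to \eqref{half} the same inequality with $a$ and $b$ exchanged, which
exchanges $\delta_+$ and $\delta_-$. On the left the squares cancel. On the right
we use $(s^2-t^2)_+ +(s-t)_+^2=2s(s-t)_+$ for $s\geq0$. After division by $2$,
\begin{equation}\label{angle}
\tau\big(\delta(a_t-b_t)\big)\geq\tau\big(|\delta|\,(|\delta|-t)_+\big).
\end{equation}
The result follows by integration in $t$, because every $x\in\M^+$ satisfies
$$x^{p-1}=(p-1)(p-2)\int_0^\infty(x-t)_+\,t^{p-3}\,{\rm d}t,$$
where the integral converges in norm.

In general, let $a^{(n)}=a1_{[1/n,n]}(a)$ and $b^{(n)}=b1_{[1/n,n]}(b)$. These
operators are bounded and the supremum $e_n$ of their supports has finite trace,
so the above applies to them in $e_n\M e_n$. By dominated convergence,
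$a^{(n)}\to a$ in $L_p$ and $(a^{(n)})^{p-1}\to a^{p-1}$ in $L_{p/(p-1)}$, and
likewise for $b$. H\"older's inequality allows us to pass to the limit.
\end{proof}

The exponent plays no part in \eqref{angle}, so other functions are allowed.

\begin{cor}\label{corconv}
Assume that $\tau(1)<\infty$ and let $f:\bR_+\to\bR$ be continuous and convex
with $f(0)=0$. Then for all $a,b\in\M^+$,
$$\tau\big(|a-b|\,f(|a-b|)\big)\leq\tau\big((a-b)(f(a)-f(b))\big).$$
The opposite inequality holds if $f$ is concave instead of convex.
\end{cor}

\begin{proof}
On $[0,\|a\|+\|b\|]$, $f$ is a uniform limit of its piecewise affine
interpolants. They have the form $\alpha s+\sum_i\beta_i(s-t_i)_+$ with
$\alpha\in\bR$, $\beta_i\geq0$ and $t_i>0$. The linear term contributes equally
to both sides, and \eqref{angle} applies to the others. In the concave case,
consider $-f$.
\end{proof}

\begin{rk}
For matrices and nonnegative $f$, the operator convex and operator monotone cases
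of Corollary \ref{corconv} are the two theorems of \cite{DHLV}. We do not know of
an earlier reference for the general case. By contrast, Ando's inequality
$\|f(a)-f(b)\|\leq\|f(|a-b|)\|$ does not extend from operator monotone to concave
functions: it fails for $f(s)=\min(s,1)$, see \cite{R2}.
\end{rk}

One can also integrate \eqref{half} without symmetrizing it. This sharpens the
estimate $\|x-\E x\|_p\leq\|x\|_p$ of \cite{R1}.

\begin{cor}\label{corexp}
For $2\leq p<\infty$ and $a,b\in L_p(\M)^+$,
\begin{equation}\label{tangent}
\|b\|_p^p-\|a\|_p^p-p\,\tau\big(a^{p-1}(b-a)\big)\geq
\|(b-a)_+\|_p^p+(p-1)\|(b-a)_-\|_p^p.
\end{equation}
In particular, if $\E$ is a $\tau$-preserving conditional expectation on $\M$ and
$x\in L_p(\M)^+$, then
$$\|x-\E x\|_p^p+\|\E x\|_p^p\leq\|x\|_p^p.$$
\end{cor}

\begin{proof}
For $p=2$, \eqref{tangent} is an identity. For $p>2$, the truncation used above
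reduces it to the case where $\tau(1)<\infty$ and $a,b\in\M^+$. For $s\geq0$, the
integrals over $(0,\infty)$ of $2(s-t)_+$, $(s-t)_+^2$ and $(s^2-t^2)_+$ against
$\frac12p(p-1)(p-2)t^{p-3}\,{\rm d}t$ are $ps^{p-1}$, $s^p$ and $(p-1)s^p$
respectively. Thus \eqref{half} integrates to \eqref{tangent}. For the second
assertion, take $a=\E x$ and $b=x$, and use
$\tau\big((\E x)^{p-1}(x-\E x)\big)=0$ and $p-1\geq1$.
\end{proof}

\begin{rk}
For numbers, \eqref{tangent} with $|b-a|^p$ on the right is the known fact that
$s^p$ is superquadratic \cite{AJS}. Trace inequalities for superquadratic
functions are studied in \cite{KA}. Like Theorem \ref{th}, the matrix case of
\eqref{tangent} can also be obtained from the scalar one by means of \cite{H}.
\end{rk}

\end{document}
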